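\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\diam{{\sf diam}}
\def\ecc{{\sf ecc}}

\begin{document}

\title{A Short Proof of the Pebbling Formula\\ for Semi-2-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, a resource is carried through a network at the price of
half of it per edge. Alc\'on, Gutierrez, and Hurlbert expressed the $t$-fold
pebbling number of a semi-2-tree in terms of that of a subtree, its skeleton,
and deduced that it can be found in linear time. We give a short proof of
their theorem. The upper bound comes from a single pass through a spanning
tree, which treats every root and every $t$ at once. The lower bound comes
from a quantity that no pebbling step can increase. The only pebbling result
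that we assume is Chung's formula for trees.
\end{abstract}

\section{Introduction}\label{Intro}

Graph pebbling asks how large a supply must be in order to meet a demand,
wherever that supply happens to lie. A {\it configuration} $C$ on a connected
graph $G$ places $C(v)\ge 0$ pebbles on each vertex $v$, and $|C|$ is their
total number. A {\it pebbling step} from $u$ to a neighbor $v$ spends two
pebbles on $u$ to create one on $v$. Given a {\it root} $r$ and an integer
$t\ge1$, we call $C$ {\it $t$-fold $r$-solvable} if some sequence of steps
leaves at least $t$ pebbles on $r$. The least size that forces this is
written $\pi_t(G,r)$, and the {\it $t$-fold pebbling number} of $G$ is
$\pi_t(G)=\max_r\pi_t(G,r)$.

These numbers are hard to compute: deciding whether $\pi_1(G)\le k$ is
$\Pi_2^{\sf P}$-complete \cite{MilCla}. Among chordal graphs, however, there
are formulas for trees \cite{Chun,Moew}, split graphs \cite{Split}, and powers
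of paths \cite{Powers}. General demands have also been studied on 2-paths
\cite{HurSed} and on trees \cite{ABBH}.

Our subject is the formula of Alc\'on, Gutierrez, and Hurlbert \cite{AGH}. They
showed that a semi-2-tree $G$ with $n$ vertices, $b$ blocks, and skeleton $T$
satisfies
\[
\pi_t(G)=\pi_t(T)+(n-1)+b-2e(T),
\]
where $e(T)$ counts the edges of $T$, and that the maximum over roots is
attained at any simplicial vertex of greatest eccentricity. Their proof, the
only one we know of, settles 2-paths by induction and case analysis, and then
uses a second induction on the blocks. It goes on to treat three further kinds
of roots, comparing each with the best one. It relies on a Cheap Lemma and four
removal lemmas.

We prove the same theorem without these tools. A spanning tree gives an upper
bound that is too large by exactly the number of internal vertices of the
skeleton. When pebbles are pushed up that tree, the bound is tight at an
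internal vertex only if one pebble is stranded there and one on each leaf
attached to it. In that event the stranded pebbles can be traded for one pebble
that stays in play. This observation gives the whole upper bound.

Several ingredients come from earlier work. Skeletons, fans, the use of fans as
detours, and the extremal configuration are from \cite{AGH}. Our vertex weights
are those used for trees by Bunde, Chambers, Cranston, Milans, and West
\cite{BCCMW}; see also Hurlbert's Weight Function Lemma \cite{Hurl}. What we
add is the accounting in Lemma \ref{Spare} and the monotone quantity in
Lemma \ref{Lower}.

\section{Preliminary Definitions and Results}\label{Prelim}

All graphs are connected and have at least two vertices. For a function $f$ on
vertices and a set $X$, we abbreviate $\sum_{v\in X}f(v)$ by $f(X)$. We write
$N(v)$ for the set of neighbors of $v$ and $\ecc(v)$ for its eccentricity.

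A vertex is {\it simplicial} if its neighbors are pairwise adjacent. A
{\it 2-tree} is built from $K_2$ by repeatedly joining a new vertex to both
ends of an edge. We use the following standard facts about a 2-tree on four or
more vertices: it has at least two simplicial vertices, they have degree 2, no
two are adjacent, and deleting any one of them leaves a 2-tree.

A {\it 2-path} is a 2-tree with exactly two simplicial vertices, which we call
its {\it ends}. A {\it spine} is a shortest path between the ends. A graph $G$
is a {\it semi-2-tree} if every block is a 2-path and every cut-vertex is an end
of each block containing it. The union of one spine from each block is the
{\it skeleton} $T$. It is a tree, its distances agree with those of $G$, and
the choice of spines affects it only up to an isomorphism fixing the ends of
the blocks. The interior vertices of the spines are called {\it internal}. They
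have degree 2 in $T$, and if $G$ has $b$ blocks then there are $e(T)-b$ of them.

Let $S$ be a tree rooted at $r$. Starting from $r$ alone, repeatedly add a
longest path of $S$ that meets the part already built in just one vertex, an
endpoint of the path. Let $a_1\ge\cdots\ge a_k$ be the lengths of these paths.

\begin{thm}\label{Trees}\cite{Chun}
$\pi_t(S,r)=t2^{a_1}+\sum_{i=2}^k2^{a_i}-k+1$.
\end{thm}

The {\it height} $h(v)$ of a vertex is its greatest distance to a descendant,
or 0 if it has no children, and its {\it weight} is $w(v)=2^{h(v)}$. The
vertices added with the $i$th path have heights $0,1,\ldots,a_i-1$, so their
weights sum to $2^{a_i}-1$. Since $h(r)=a_1$, Theorem \ref{Trees} reads
\begin{equation}\label{Heights}
\pi_t(S,r)=1+(t-1)w(r)+\sum_{v\ne r}w(v).
\end{equation}
We record three consequences, the first of which is well known (see
\cite{BCCMW} for $t=1$).

\begin{lem}\label{Roots}
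Let $S$ be a tree.
\begin{enumerate}
\item[(a)] If $r^*$ is an endpoint of a longest path then
$\pi_t(S,r^*)=\pi_t(S)$.
\item[(b)] If $r$ is not a leaf then $\pi_t(S,r)<\pi_t(S)$.
\item[(c)] If $S$ arises from a tree $T$ by attaching $k$ new leaves to
non-leaves of $T$, then $\diam(S)=\diam(T)$ and $\pi_t(S)=\pi_t(T)+k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be a vertex farthest from $r$, at distance $\ell$. Moving the root from
$r$ to $s$ changes no height off the $rs$-path. Read from the root, the heights
on this path are $\ell,\ell-1,\ldots,0$ before the move. They are at least as
large after it, and all are strictly larger if $r$ is not a leaf. By
(\ref{Heights}), $\pi_t(S,r)\le\pi_t(S,s)$, with strict inequality if $r$ is
not a leaf. This proves (b). The two endpoints of a longest path are farthest
from each other, and every vertex has one of them as a farthest vertex, so (a)
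follows too.

In (c), each vertex receiving new leaves has at least two neighbors in $T$, so
new leaves at the ends of a path can be replaced by vertices of $T$. Hence a
longest path of $T$ is longest in $S$. Root both trees at one of its endpoints.
Each vertex receiving new leaves already has a child, so the old heights are
unchanged, and each new leaf adds 1 to (\ref{Heights}). Now apply (a).
\end{proof}

Section \ref{SpareLem} proves an upper bound for any graph that is covered by a
tree and its fans. Section \ref{2Paths} shows that semi-2-trees are such
graphs, and Section \ref{Semi2Trees} supplies the matching lower bound and the
main theorem. Section \ref{Remarks} contains some closing comments.

\section{The Spare Pebble Lemma}\label{SpareLem}

Let $T$ be a subtree of a graph $G$, and let $x$ have degree 2 in $T$. A
{\it fan} of $x$ is a path within $N(x)$ that joins the two $T$-neighbors of $x$
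and otherwise avoids $T$. Fans of different vertices may overlap in any way.

\begin{lem}\label{Spare}
{\bf (Spare Pebble Lemma)}
Let $T$ be a subtree of an $n$-vertex graph $G$, and let $I$ be a set of
vertices of degree 2 in $T$. Suppose that each $x\in I$ has a fan $Q_x$, and
that these fans cover $V(G)-V(T)$. Then
\[
\pi_t(G)\le\pi_t(T)+n-|V(T)|-|I|.
\]
\end{lem}

\begin{proof}
Fix any root $r\in V(G)$ and a configuration $C$ that is not $t$-fold
$r$-solvable.

\medskip\noindent{\it A spanning tree.}
If $r\in V(T)$, let $T'=T$. Otherwise form $T'$ by attaching $r$ to some
$x\in I$ whose fan contains it. Root $T'$ at $r$ and list its vertices as
$u_1=r,u_2,\ldots,u_m$, with parents before children. Attach each remaining
vertex of $G$, as a leaf, to the first vertex of $I$ in the list whose fan
contains it. This gives a spanning tree $S$ rooted at $r$, with weights $w$.
Let $A_j$ be the set of leaves just attached to $u_j$, and call
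$Z_j=A_j\cup\{u_j\}$ the $j$th {\it cell}. The cells partition $V(G)$.

Suppose that $u_j\in I$ and $j>1$. Then $u_j$ has a child, so $w(u_j)\ge2$.
Its parent and all of its children lie on its fan. Moreover:
\begin{itemize}
\item[$(*)$] If we leave a child of $u_j$ and walk along $Q_{u_j}$ toward the
parent, the first vertex we reach outside $A_j$ lies in an earlier cell.
\end{itemize}
Indeed, that vertex is either the parent or an interior vertex of the fan. In
the latter case it is $r$, or it was attached to a vertex listed before $u_j$.

\medskip\noindent{\it Clearing the cells.}
Give every pebble of $C$ the {\it value} 1, so that the total value is $|C|$.
We play rounds $j=m,m-1,\ldots,1$, making steps and discarding pebbles. The
following will hold at the start of round $j$.
\begin{itemize}
\item All pebbles in $Z_1,\ldots,Z_j$ have value 1.
\item For $i>j$, the set $A_i$ holds no pebbles and $u_i$ holds an even number,
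each of value at most $w(u_i)$. This number is 0 if the round of the parent of
$u_i$ has been played.
\end{itemize}

In round $j$, write $u=u_j$ and make all possible steps from the children of
$u$ to $u$. Give each new pebble the sum of the values of the two spent on it.
This is at most $w(u)$, since a child weighs at most $w(u)/2$. The children in
$T'$ are now empty, and each vertex of $A_j$ holds at most one pebble. Call
these leftover pebbles {\it spare}. If $j>1$ and $u$ holds an odd number of
pebbles, call one of them spare as well. The spare pebbles have total value at
most $w(Z_j)$, and at most $w(A_1)$ when $j=1$. We end the round by discarding
them, except in the following case.

Suppose that $u\in I$, $j>1$, and the spare value is exactly $w(Z_j)$. Then
every vertex of $A_j$ holds a spare pebble, and $u$ holds one of value
$w(u)\ge2$. The latter was therefore created in this round, by a step from some
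child $c$. Cancel that step, and use its two pebbles instead to step from $c$
along $Q_u$ toward the parent of $u$. Whenever the moving pebble lands in
$A_j$, pair it with the spare pebble there and step again. By $(*)$ it arrives
in an earlier cell. Reset its value to 1, and discard the spare pebbles that
were not used. In effect, all the spare pebbles have been traded for one pebble
of value 1, so the total value drops by only $w(Z_j)-1$.

Either way the two conditions are maintained. Also, a round $j>1$ lowers the
total value by at most $w(Z_j)$, and by at most $w(Z_j)-1$ if $u_j\in I$.

\medskip\noindent{\it The count.}
After round 1 every remaining pebble lies on $r$ and has value at most $w(r)$.
The uncancelled steps form a legal sequence from $C$, so there are at most
$t-1$ such pebbles. Therefore
\[
|C|\le(t-1)w(r)+\sum_{v\ne r}w(v)-|I-\{r\}|,
\]
and (\ref{Heights}) gives
\begin{equation}\label{Rooted}
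\pi_t(G,r)\le\pi_t(S,r)-|I-\{r\}|.
\end{equation}
The right side is at most $\pi_t(S)-|I|$; when $r\in I$ this is
Lemma \ref{Roots}(b). Finally, $\pi_t(S)=\pi_t(T)+n-|V(T)|$ by
Lemma \ref{Roots}(c).
\end{proof}

\section{2-Paths}\label{2Paths}

We describe a 2-path by its distance layers from one end (see
Figure \ref{LayerFig}). This is a variant of the overlapping fan description
in \cite{AGH}.

\begin{lem}\label{Layers}
{\bf (Layer Lemma)}
Let $B$ be a 2-path with ends $a$ and $z$. Then $V(B)$ can be partitioned into
linearly ordered layers $L_0,\ldots,L_d$, with distinguished vertices
$x_0,\ldots,x_d$ and $y_1,\ldots,y_{d-1}$, as follows.
\begin{enumerate}
\item[(i)] $L_0$ consists of $x_0=a$, and the last vertex of $L_d$ is $x_d=z$.
For $0<i<d$, the last two vertices of $L_i$ are $x_i$ and $y_i$, in some order.
All vertices of $L_1$ are distinguished.
\item[(ii)] The edges of $B$ are exactly those joining consecutive vertices of
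a layer, those joining $x_i$ to every vertex of $L_{i+1}$ ($0\le i<d$), and
those joining $y_i$ to the first vertex of $L_{i+1}$ ($0<i<d$).
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|V(B)|$. If $|V(B)|\le4$ then $B$ is $K_2$ or $K_4$ minus
an edge, and the claim is clear. Otherwise consider the 2-tree $B-z$. Any of
its simplicial vertices outside $N(z)$ is simplicial in $B$, and so equals $a$.
At most one lies in $N(z)$, since the two neighbors of $z$ are adjacent. Hence
$B-z$ is a 2-path, with ends $a$ and some $z'\in N(z)$. Take its layers, with
$x_d=z'$; here $d\ge2$, as $a$ and $z'$ are not adjacent.

The other neighbor $v$ of $z$ is adjacent to $z'$. If $|L_d|=1$ then $v$ is
$x_{d-1}$ or $y_{d-1}$. These two names can then be exchanged without affecting
(i) or (ii), so we may assume that $v=x_{d-1}$. If $|L_d|>1$ then $v$ is
$x_{d-1}$ or the predecessor of $z'$ in $L_d$. When $v=x_{d-1}$, append $z$ to
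$L_d$ as the new $x_d$. When $v$ is the predecessor of $z'$, put $y_d=v$ and
$L_{d+1}=\{z\}$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.05,
  bl/.style={draw,circle,fill=black,inner sep=2pt},
  wh/.style={draw,circle,fill=white,inner sep=2pt}]
\node[bl,label=below:$x_0$] (x0) at (0,0) {};
\node[bl,label=below:$x_1$] (x1) at (2,0) {};
\node[bl,label=above:$y_1$] (y1) at (2,1) {};
\node[wh] (p) at (4,2) {};
\node[bl,label=above right:$y_2$] (y2) at (4,1) {};
\node[bl,label=below:$x_2$] (x2) at (4,0) {};
\node[wh] (q) at (6,1) {};
\node[bl,label=above right:$x_3$] (x3) at (6,0) {};
\node[bl,label=below:$y_3$] (y3) at (6,-1) {};
\node[wh] (s) at (8,-1) {};
\node[bl,label=above:$x_4$] (x4) at (8,0) {};
\draw[line width=1.6pt] (x0)--(x1)--(x2)--(x3)--(x4);
\draw (x0)--(y1)--(p)--(y2)--(q)--(x3)--(y3)--(s)--(x4);
\draw (y1)--(x1)--(p);
\draw (x1)--(y2)--(x2)--(q);
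\draw (x2)--(y3);
\draw (x3)--(s);
\end{tikzpicture}
\end{center}
\caption{A 2-path with its layers drawn as columns and its spine in bold. The
fans of $x_1$ and $x_2$ share $y_2$. The white vertices make up the sets $W_e$
of Corollary \ref{Structure}.}\label{LayerFig}
\end{figure}

No edge skips a layer, so $x_0x_1\cdots x_d$ is a spine. From now on skeletons
are formed from these spines.

\begin{cor}\label{Structure}
Let $G$ be a semi-2-tree with skeleton $T$ and set of internal vertices $I$.
\begin{enumerate}
\item[(a)] The vertices of $I$ have fans that cover $V(G)-V(T)$.
\item[(b)] $V(G)$ is the disjoint union of sets $X_u$, for $u\in V(T)$, and
possibly empty sets $W_e$, for $e\in E(T)$, such that every edge of $G$ lies
within $X_u\cup W_{uv}\cup X_v$ for some edge $uv$ of $T$. Here $u\in X_u$, with
$|X_u|=2$ if $u\in I$ and $|X_u|=1$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
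We work in each block separately. For (a), let the fan of $x_i$ start at
$x_{i+1}$, run back to the first vertex of $L_{i+1}$, and finish with
$y_i,x_{i-1}$. A vertex off the spine either is some $y_i$ or precedes
$x_{i+1}$ in some $L_{i+1}$ with $i\ge1$. In both cases it lies on the fan of
$x_i$.

For (b), put $X_{x_i}=\{x_i,y_i\}$ for $0<i<d$, put $X_u=\{u\}$ for each end
$u$, and put $W_{x_{i-1}x_i}=L_i-X_{x_i}$. By (ii), every edge of the block
lies within some $X_{x_{i-1}}\cup L_i$.
\end{proof}

\section{Pebbling Number of Semi-2-Trees}\label{Semi2Trees}

Throughout this section $G$ is a semi-2-tree with $n$ vertices, $b$ blocks,
skeleton $T$, and set of internal vertices $I$. Since $|V(T)|=e(T)+1$ and
$|I|=e(T)-b$, the union $W$ of the sets $W_e$ has size
\begin{equation}\label{SizeW}
|W|=n-|V(T)|-|I|=(n-1)+b-2e(T).
\end{equation}

\subsection{The Lower Bound}

We show that single pebbles on $W$ are of no help. The same idea underlies the
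Wart Removal Lemma of \cite{AGH}.

\begin{lem}\label{Lower}
Every $r\in V(T)$ satisfies $\pi_t(G,r)\ge\pi_t(T,r)+|W|$.
\end{lem}

\begin{proof}
Root $T$ at $r$. For a configuration $D$ on $G$ define, from the leaves of $T$
upward,
\[
g_D(u)=D(X_u)+\sum_{c}\Bigl(\bigl\lfloor g_D(c)/2\bigr\rfloor
+\sum_{v\in W_{uc}}\max\{D(v)-1,0\}\Bigr),
\]
where $c$ runs over the children of $u$ in $T$.

No pebbling step increases $g_D(r)$. Indeed, any step takes place within
$X_u\cup W_{uc}\cup X_c$ for some vertex $u$ and child $c$. Removing two pebbles
from a vertex of this set lowers $g_D(u)$ by at least 1, while adding one
raises it by at most 1. The pebbles on this set affect $g_D(r)$ only through
$g_D(u)$, on which $g_D(r)$ depends monotonically.

Now take a configuration of size $\pi_t(T,r)-1$ on $T$ that is not $t$-fold
$r$-solvable in $T$, and form $C$ by adding one pebble to each vertex of $W$.
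The added pebbles contribute nothing to $g_C$. So $g_C(r)$ is the number of
pebbles left on $r$ when, in $T$, all possible steps toward $r$ are made from
the leaves upward, and hence $g_C(r)<t$. Every configuration $D$ reachable from
$C$ in $G$ thus has $D(r)\le g_D(r)\le g_C(r)<t$.
\end{proof}

\subsection{The Formula}

\begin{thm}\label{Main}
Let $G$ be a semi-2-tree and let $r^*$ be a simplicial vertex with
$\ecc(r^*)=\diam(G)$. Such a vertex exists, and for every $t\ge1$ we have
$\pi_t(T,r^*)=\pi_t(T)$ and
\[
\pi_t(G)=\pi_t(G,r^*)=\pi_t(T)+(n-1)+b-2e(T).
\]
\end{thm}

\begin{proof}
The simplicial vertices of $G$ are the ends of blocks that are not
cut-vertices, that is, the leaves of $T$. By Corollary \ref{Structure}(a),
every vertex outside $T$ is adjacent to an internal vertex $x$, and for any
leaf of $T$ one of the $T$-neighbors of $x$ is farther from that leaf than $x$
is. As $T$ preserves distances, each leaf has the same eccentricity in $T$ as
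in $G$. Moreover $\diam(G)=\diam(T)$, by Lemma \ref{Roots}(c) applied to a
spanning tree that attaches the vertices outside $T$ to internal vertices. So
the possible choices of $r^*$ are exactly the endpoints of longest paths of
$T$, and $\pi_t(T,r^*)=\pi_t(T)$ by Lemma \ref{Roots}(a).

Lemma \ref{Lower} and the Spare Pebble Lemma \ref{Spare}, which applies by
Corollary \ref{Structure}(a), now give
\[
\pi_t(T)+|W|\le\pi_t(G,r^*)\le\pi_t(G)\le\pi_t(T)+|W|,
\]
and (\ref{SizeW}) completes the proof.
\end{proof}

\begin{thm}\label{Time}
There is a linear time algorithm that computes $\pi_t(G)$ for semi-2-trees $G$.
\end{thm}

\begin{proof}
The graph has fewer than $2n$ edges, and depth-first search finds its blocks in
linear time \cite{HopTar}. The ends of a block are its vertices of degree at
most 2 in that block, and a breadth-first search of the block from one end
finds a spine. This yields $T$ and $b$. A vertex of $T$ farthest from an
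arbitrary one serves as $r^*$, and one more traversal finds the number of
vertices of each height in $(T,r^*)$. These counts give $\pi_t(T)$ by
(\ref{Heights}), with a single pass of carrying to write it in binary. Now
apply Theorem \ref{Main}.
\end{proof}

\section{Remarks}\label{Remarks}

When $G$ is a 2-path of diameter $d$, the skeleton is a path and
Theorem \ref{Main} becomes $\pi_t(G)=t2^d+n-2d$. The proof also recovers the
rooted formula of \cite{AGH} for any simplicial vertex or cut-vertex $r$ of a
semi-2-tree. For such a root, every internal vertex has a child in $T$, so
$\pi_t(S,r)=\pi_t(T,r)+n-|V(T)|$ by (\ref{Heights}). Then (\ref{Rooted}) and
Lemma \ref{Lower} give $\pi_t(G,r)=\pi_t(T,r)+|W|$. The argument in \cite{AGH}
passes through exact expressions for the remaining roots as well. We neither
need nor rederive those.

The Spare Pebble Lemma does not require $G$ to be chordal, nor $T$ to preserve
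distances, so it may be of use for other families. It does require the fans to
cover every vertex outside $T$. The pyramid, which is the 2-tree obtained by
joining a new vertex to each edge of a triangle, shows that this matters. A
shortest path between two of its simplicial vertices has a fan containing every
vertex off the path except the third simplicial vertex. The pebbling number of
the pyramid is 7 \cite{ClHoHu}, whereas the bound in the lemma would be 6. An
extension to all 2-trees will have to account for such vertices.

\end{document}
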